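\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\kr}{\mathrm{KR}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\frq}{\mathfrak{q}}
\DeclareMathOperator{\dive}{div}

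\begin{document}

\title{The Hardy--Landau--Littlewood Inequality in $\R^n$: Sharp Constants, Lipschitz Projections, and the Role of Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constant in the multidimensional Hardy--Landau--Littlewood inequality $\|f\|_{1}^2\le C\,\|\nabla f\|_{1}\|f\|_{\mathrm{KR}}$, where $\|\cdot\|_{\mathrm{KR}}$ is the Kantorovich--Rubinstein norm. It equals $2$ in every dimension, for every norm on $\R^n$, and for every log-concave reference measure. More generally, we compute the best constant for the class of densities $\rho$ such that $\rho^{-1/\gamma}$ is convex. It is infinite for $\gamma<n-1$, decreases from $8$ to $2$ as $\gamma$ runs from $n-1$ to $n+\frac12$, and equals $2$ from there on. Conversely, a density which admits the constant $2$ on all convex subdomains belongs to the class with $\gamma=n+\frac12$. Instead of smoothing by a linear kernel, we project onto the Lipschitz functions and prove an optimal bound for the flux which appears in the optimality condition. This also yields dimension-free inequalities with $\mathrm{L}^p$ norms of the gradient.
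\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Main Contributions}

Interpolation inequalities between a gradient and a transport distance say that a function which is cheap to transport must be either small or strongly oscillating. Estimates of this kind are used to bound coarsening rates and energies of patterns \cite{KO,CO}, and to pass from weak to strong convergence of probability distributions \cite{BKZ}. Their prototype is the inequality
\begin{equation}\label{eq:HLL1d}
\norm{F'}_{\Leb^1(\R)}^2\le 2\,\norm{F''}_{\Leb^1(\R)}\norm{F}_{\Leb^1(\R)},
\end{equation}
named after Hardy, Landau, and Littlewood \cite{HLL}. The constant $2$ is optimal \cite{Ste}. If $f=F'$, the last factor is the cost of transporting the positive part of $f$ to its negative part. In this form the inequality makes sense in any dimension.

We use the following notation. Let $\norm{\cdot}$ be an arbitrary norm on $\R^n$, with dual norm $\norm{\cdot}_*$. Lipschitz constants always refer to $\norm{\cdot}$. Let $\Omega\subset\R^n$ be open and convex, and let $\mu=\rho\dd x$ with a continuous density $\rho:\Omega\to(0,\infty)$. The measure $\mu$ may be infinite. We write $\norm{f}_p$ for the norm in $\Leb^p(\mu)$ and put
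\[
\norm{\nabla f}_p:=\Big(\int_\Omega\norm{\nabla f}_*^p\dd\mu\Big)^{1/p},\qquad f\in \mathrm{W}^{1,p}_{\mathrm{loc}}(\Omega).
\]
For $p=1$ we allow $f\in \mathrm{BV}_{\mathrm{loc}}(\Omega)$, and then $\norm{\nabla f}_1$ is the integral of $\rho$ against the variation measure $\norm{Df}_*$. The Kantorovich--Rubinstein norm of $f\in\Leb^1(\mu)$ is
\[
\norm{f}_\kr:=\sup\Big\{\int_\Omega uf\dd\mu \,:\, u\text{ bounded},\ \lip(u)\le1\Big\}.
\]
The multidimensional Hardy--Landau--Littlewood inequality reads
\begin{equation}\label{eq:HLL}
\norm{f}_1^2\le C\,\norm{\nabla f}_1\norm{f}_\kr .
\end{equation}
It is required for all $f\in\Leb^1(\mu)$ for which both factors on the right are finite. It was studied by Bogachev, Shaposhnikov, and Wang \cite{BS,BWS}. To our knowledge, its best constant has not been determined for any $n\ge2$, even for the Lebesgue measure and the Euclidean norm. We address three questions:
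\begin{enumerate}
\item Does the one-dimensional constant $2$ persist in higher dimensions?
\item Is there a dimension-free constant when the norm is far from Euclidean, for instance $\ell^1$ or $\ell^\infty$?
\item How much convexity of the measure is needed?
\end{enumerate}
The first two have a positive answer. The answer to the third is that $\rho^{-1/(n+1/2)}$ should be convex, which is considerably weaker than log-concavity.

The \textbf{main contributions} are as follows:
\begin{itemize}
\item We prove \eqref{eq:HLL} with $C=2$ for all norms whenever $\rho^{-1/(n+1/2)}$ is convex, and we show that no such density admits a smaller constant.
\item For each $\gamma>0$ we compute the best constant over all densities with $\rho^{-1/\gamma}$ convex. This is our main result, Theorem~\ref{thm:main}.
\item We show that the validity of \eqref{eq:HLL} with $C=2$ on all convex subdomains characterizes the convexity of $\rho^{-1/(n+1/2)}$, see Theorem~\ref{thm:char}.
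\item We prove that the same constants work in the inequalities
\[
\norm{f}_{2p/(p+1)}^2\le C\,\norm{\nabla f}_p\norm{f}_\kr,\qquad 1<p<\infty.
\]
For these exponents we do not claim optimality.
\end{itemize}

The paper has the following structure. Section~\ref{sec:known} recalls what linear smoothing gives, and Section~\ref{sec:rays} states the two results from optimal transport that we use. In Section~\ref{sec:main} we formulate the theorems and prove the inequality. Section~\ref{sec:convexity} contains the lower bounds for the constants and the proof of the characterization. Section~\ref{sec:outlook} lists some remaining problems.

\subsection{Known Cases of the Inequality}\label{sec:known}

Bogachev and Shaposhnikov \cite{BS} proved \eqref{eq:HLL} for the Lebesgue measure, together with a dimension-free version for Gaussian measures. Manifolds were treated in \cite{BWS} and fractional versions in \cite{BKZ}. For inequalities with other exponents and other Wasserstein distances we refer to \cite{CO,Led}.

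The usual proof compares $f$ with a linear regularization. Take the Lebesgue measure and the Euclidean norm, and let $f_\tau$ be the convolution of $f$ with the Gaussian of covariance $\tau^2\mathrm{Id}$. Then
\[
\norm{f-f_\tau}_1\le\sqrt{2/\pi}\;\tau\norm{\nabla f}_1,\qquad
\norm{f_\tau}_1\le\sqrt{2/\pi}\;\tau^{-1}\norm{f}_\kr ,
\]
and optimizing in $\tau$ gives $C=8/\pi\approx2.546$. For a general norm, comparison with the John ellipsoid turns this into $C=8\sqrt n/\pi$.

\subsection{Convex Densities and Transport Rays}\label{sec:rays}

\begin{definition}[Densities of class $\gamma$]
Let $\gamma>0$. A density $\rho:\Omega\to(0,\infty)$ is of \emph{class $\gamma$} if $\rho^{-1/\gamma}$ is convex.
\end{definition}

The classes shrink as $\gamma$ grows, and log-concave densities belong to all of them. Each class is stable under restriction to convex subsets. Class $n$ corresponds to the convex measures of Borell \cite{Bor}, and class $n+\frac12$ to his $s$-concave measures with $s=-2$. The Cauchy density $(1+\abs{x}^2)^{-(n+1)/2}$ is of class $n+1$.

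Let $K\subset\R^n$ be a convex body, that is, a compact convex set with non-empty interior.

\begin{theorem}[Kantorovich--Rubinstein duality, {\cite[Ch.~5]{Vil}}]\label{thm:KR}
Let $\sigma_+,\sigma_-$ be finite non-negative measures on $K$ of equal mass. There is a non-negative measure $\Gamma$ on $K\times K$ with marginals $\sigma_+$ and $\sigma_-$ such that
\[
\int\norm{x-y}\dd\Gamma(x,y)=\max_{\lip(u)\le1}\int_K u\dd(\sigma_+-\sigma_-).
\]
\end{theorem}

We call a norm \emph{regular} if its square is smooth with positive definite Hessian away from the origin. Every norm is a limit of regular ones. Given $\varphi:K\to\R$ with $\lip(\varphi)\le1$, a \emph{transport ray} is a maximal non-degenerate segment $[x,y]\subset K$ with $\abs{\varphi(x)-\varphi(y)}=\norm{x-y}$. Let $\mathcal T$ denote the union of all transport rays.

\begin{theorem}[Needle decomposition]\label{thm:needle}
Let the norm be regular and let $\varphi:K\to\R$ satisfy $\lip(\varphi)\le1$. There exist a Borel set $\mathcal T_0\subset\mathcal T$ with $\abs{\mathcal T\setminus\mathcal T_0}=0$, a finite measure space $(\calA,\frq)$, and a measurable map $\pi:\mathcal T_0\to\calA$ with the following properties. To almost every $\alpha\in\calA$ there belong a compact interval $J_\alpha$, an affine map $x_\alpha:J_\alpha\to K$ with $\norm{x_\alpha'}=1$ and $\varphi(x_\alpha(t))=t$, and a bounded function $h_\alpha$ which is positive in the interior of $J_\alpha$, such that:
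\begin{itemize}
\item Points of $\mathcal T_0$ on a common transport ray have the same image under $\pi$, and $\pi(x_\alpha(t))=\alpha$ for almost every $t\in J_\alpha$.
\item The function $h_\alpha^{1/(n-1)}$ is concave. For $n=1$ this means that $h_\alpha$ is constant.
\item For every bounded Borel function $u$,
\begin{equation}\label{eq:disint}
\int_{\mathcal T}u\dd x=\int_\calA\int_{J_\alpha}u(x_\alpha(t))\,h_\alpha(t)\dd t\dd\frq(\alpha).
\end{equation}
\end{itemize}
\end{theorem}

For $n=1$ this is elementary. For $n\ge2$ it is the decomposition of Cavalletti and Mondino \cite[Sections~3 and~4]{CM}, applied to $K$ with the given norm and the Lebesgue measure. This space is non-branching and satisfies $\mathrm{CD}(0,n)$, see the concluding chapter of \cite{Vil}. The Euclidean case is due to Klartag \cite{Kla}, and a Finsler version to Ohta \cite{Oht}.

\section{The Sharp Inequality}\label{sec:main}

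The constants are expressed through the functions and numbers
\begin{equation}\label{eq:GM}
G_\beta(x):=\int_1^x(x-t)\,t^{-\beta}\dd t,\qquad
M_\beta:=\sup_{x>1}\frac{G_\beta(x)}{x^2},\qquad
C_\beta:=\max\{2,\,16M_\beta\},
\end{equation}
where $x>0$ and $\beta\in\R$. Clearly $M_\beta=\infty$ for $\beta<0$ and $M_0=\frac12$. For $\beta>0$ the supremum is attained, so $M_\beta$ is strictly decreasing on $[0,\infty)$. Moreover,
\begin{equation}\label{eq:G32}
G_{3/2}(x)=2(\sqrt x-1)^2,\qquad\text{and hence}\qquad M_{3/2}=\tfrac18 .
\end{equation}
Therefore $C_\beta=16M_\beta$ for $\beta\le\frac32$ and $C_\beta=2$ for $\beta\ge\frac32$. We have $C_0=8$ and $C_1\approx2.590$.

\subsection{Main Result}

Part (i) of the following theorem is proved at the end of Section~\ref{sec:projection}. The other statements are proved in Section~\ref{sec:convexity}.

\begin{theorem}[Sharp Hardy--Landau--Littlewood inequality]\label{thm:main}
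Fix $n\ge1$, a norm on $\R^n$, and $\gamma>0$. Put $\beta:=\gamma-n+1$.
\begin{itemize}
\item[(i)] Let $\beta\ge0$, let $\rho$ be of class $\gamma$, and let $1\le p<\infty$. If $f\in\Leb^1(\mu)$ and both $\norm{\nabla f}_p$ and $\norm{f}_\kr$ are finite, then
\begin{equation}\label{eq:main}
\norm{f}_{2p/(p+1)}^2\le C_\beta\,\norm{\nabla f}_p\norm{f}_\kr .
\end{equation}
\item[(ii)] There is no density of class $\gamma$ for which \eqref{eq:HLL} holds with $C<2$.
\item[(iii)] The least $C$ such that \eqref{eq:HLL} holds for all $\Omega$ and all densities of class $\gamma$ is $C_\beta$. In particular, there is no finite $C$ if $\gamma<n-1$.
\end{itemize}
\end{theorem}

By (i) and (ii), the best constant in \eqref{eq:HLL} is exactly $2$ for each individual density of class $n+\frac12$. This covers the Lebesgue measure on any convex domain, Gaussian and all other log-concave measures, and the Cauchy distribution. The next theorem shows that this class arises naturally from the inequality.

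\begin{theorem}[Characterization of the constant $2$]\label{thm:char}
Let $\rho:\Omega\to(0,\infty)$ be continuous. Inequality \eqref{eq:HLL} holds with $C=2$ on every open convex subset of $\Omega$ if and only if $\rho^{-1/(n+1/2)}$ is convex.
\end{theorem}

\begin{corollary}[Total variation and Wasserstein distance]
Let $u,v\in\mathrm{BV}(\R^n)$ be probability densities with respect to the Lebesgue measure, and let $W_1(u,v)<\infty$ be their Wasserstein distance for an arbitrary norm. Then
\[
\norm{u-v}_1^2\le2\,\big(\norm{\nabla u}_1+\norm{\nabla v}_1\big)\,W_1(u,v).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to $f=u-v$ and use $\norm{f}_\kr\le W_1(u,v)$.
\end{proof}

\begin{example}[Cases of equality]
Let $\Omega=(-1,1)\times\omega$ with $\omega$ bounded and convex, and take $\rho=1$ and the Euclidean norm. For $f=\operatorname{sign}x_1$ we have $\norm{f}_1=\norm{\nabla f}_1=2\abs\omega$ and $\norm{f}_\kr=\abs\omega$. This gives equality with $C=2$.

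At the threshold $\gamma=n+\frac12$ there are also extremals for non-constant densities. Let $n=1$, $0<m<1$, and $\rho(t)=t^{-3/2}$ on $((1-m)^2,(1+m)^2)$. Let $f=\frac{1+m}{2m}$ for $t>1$ and $f=-\frac{1-m}{2m}$ for $t<1$. Then $\norm{f}_1=2$, $\norm{\nabla f}_1=1/m$, and $\norm{f}_\kr=2m$, so equality holds again.
\end{example}

\begin{remark}[Relation to earlier work]
The existence of some dimension-free constant for the Euclidean norm and the Lebesgue or Gaussian measure is known, see Section~\ref{sec:known}. What we add is the sharp constant, its independence of the norm, and its exact dependence on the convexity of the density.

Transport rays have been used for related estimates. Peletier and R\"oger \cite{PR}, and later Lussardi, Peletier, and R\"oger \cite{LPR}, obtained in this way sharp lower bounds for perimeter plus transport cost of pairs of disjoint sets in dimensions two and three. Cavalletti and Farinelli \cite{CF} used the needle decomposition to bound $\norm{f}_\kr$ from below in terms of $\norm{f}_1$, $\norm{f}_\infty$, and the size of the nodal set. See \cite{DF} for a heat flow proof and \cite{DS} for the sharp one-dimensional constants in that problem.

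We use the rays of a different function, namely the projection of a dual variable onto the Lipschitz functions. The link between gradient constraints and Monge transport is familiar from sandpile models \cite{EFG}. Bounding a transport density by integrating along rays is also a classical technique, see \cite{FM}.
\end{remark}

\subsection{Estimates on a Single Ray}

We begin with an elementary inequality, which is the origin of the threshold $\beta=\frac32$. The quantity differentiated in its proof also appears in Chicone's criterion for monotonicity of period functions \cite{Chi}. We set $G_\beta(x):=+\infty$ for $x\le0$.

\begin{lemma}[Sublevel sets of $G_\beta$]\label{lem:well}
Let $0<\beta\le\frac32$ and $x_-<1<x_+$. Then
\[
\min\{G_\beta(x_-),G_\beta(x_+)\}\le M_\beta\,(x_+-x_-)^2 .
\]
\end{lemma}
\begin{proof}
Write $G=G_\beta$. If $x_-\le0$, then $G(x_+)\le M_\beta x_+^2\le M_\beta(x_+-x_-)^2$. So let $x_->0$.

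We have $G(1)=G'(1)=0$, $G''(x)=x^{-\beta}$, and $G(0+)=1/(2-\beta)$. Hence the map $x\mapsto\operatorname{sign}(x-1)\sqrt{2G(x)}$ is an increasing diffeomorphism from $(0,\infty)$ onto $(-\xi_0,\infty)$, where $\xi_0^2=2/(2-\beta)$. Let $X$ be its inverse, extended continuously by $X(-\xi_0)=0$. We claim that $X''$ is non-increasing.

Put $H:=G'$ and $\kappa:=\beta-1$. Differentiating $G(X(\xi))=\xi^2/2$ twice gives, at $x=X(\xi)\neq1$,
\[
X''(\xi)=\frac{x^\beta H(x)^2-2G(x)}{x^\beta H(x)^3}.
\]
We have $xH'(x)=x^{-\kappa}=1-\kappa H(x)$. This has two consequences:
\[
x^\beta H^2=xH^2+\kappa x^\beta H^3,\qquad (xH^2-2G)'=(1-2\kappa)H^2 .
\]
Therefore
\[
X''(\xi)=\kappa+(1-2\kappa)\,\frac{\int_1^xH(t)^2\dd t}{x^\beta H(x)^3}
=\kappa+(1-2\kappa)\int_0^1\theta^2\Big(\frac{t_\theta}{x}\Big)^{\beta}\dd\theta .
\]
In the last step we substituted $t=t_\theta$, defined by $H(t_\theta)=\theta H(x)$. Explicitly,
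\[
\frac{t_\theta}{x}=\big((1-\theta)x^\kappa+\theta\big)^{-1/\kappa}\quad(\kappa\ne0),\qquad
\frac{t_\theta}{x}=x^{\theta-1}\quad(\kappa=0).
\]
In both cases $t_\theta/x$ is non-increasing in $x$. Since $\beta>0$ and $1-2\kappa=3-2\beta\ge0$, the claim follows.

Consequently, $\Lambda(\xi):=X(\xi)-X(-\xi)$ is concave on $[0,\xi_0]$, and $\Lambda(0)=0$. Define $\xi\in(0,\xi_0)$ by $\xi^2/2=\min\{G(x_-),G(x_+)\}$. Then $x_-\le X(-\xi)$ and $X(\xi)\le x_+$, and so
\[
\frac{\xi^2/2}{(x_+-x_-)^2}\le\frac{\xi^2/2}{\Lambda(\xi)^2}\le\frac{\xi_0^2/2}{\Lambda(\xi_0)^2}
=\frac{G(X(\xi_0))}{X(\xi_0)^2}\le M_\beta . \qedhere
\]
\end{proof}

The next lemma is a form of Hardy's inequality. Its $\Leb^2$ case is classical and goes back to Nehari \cite{Neh}.

\begin{lemma}[Difference of averages]\label{lem:hardy}
For $g\in\Leb^q(0,1)$ with $2\le q\le\infty$, put
\[
Ag(m):=\frac1{1-m}\int_m^1g-\frac1m\int_0^mg .
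\]
Then $\norm{Ag}_{\Leb^q}\le2\norm{g}_{\Leb^q}$.
\end{lemma}
\begin{proof}
The case $q=\infty$ is clear. By the Riesz--Thorin theorem it remains to treat $q=2$. Let $\bar g$ be the mean of $g$ and $\Phi(m):=\int_m^1(g-\bar g)$. Then $\Phi\in \mathrm{H}^1_0(0,1)$ and $Ag=\Phi/(m(1-m))$.

The logarithmic derivative $b$ of $\sqrt{m(1-m)}$ satisfies $b'+b^2=-\frac14m^{-2}(1-m)^{-2}$. For $\Psi\in \mathrm{C}_c^\infty(0,1)$ we obtain
\[
0\le\int_0^1(\Psi'-b\Psi)^2=\int_0^1(\Psi')^2-\frac14\int_0^1\frac{\Psi^2}{m^2(1-m)^2}.
\]
By density the resulting inequality holds for $\Phi$. Hence $\norm{Ag}_{\Leb^2}\le2\norm{g-\bar g}_{\Leb^2}\le2\norm{g}_{\Leb^2}$.
\end{proof}

We now combine the two lemmas. In the application, $F$ will be the flux through a point of a transport ray.

\begin{proposition}[Flux along a ray]\label{prop:ray}
Let $0\le\beta\le\frac32$, and let $w$ be bounded and positive on $(t_0,t_1)$. Assume that $w^{-1/\beta}$ is convex if $\beta>0$, and that $w$ is quasi-concave if $\beta=0$. Let $g$ be bounded and measurable, and suppose that
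\[
F(y):=\int_y^{t_1}(g(t)-t)\,w(t)\dd t
\]
satisfies $F\ge0$ on $[t_0,t_1]$ and $F(t_0)=0$. Then
\[
\norm{F/w}_{\Leb^s(w\dd t)}\le4M_\beta\norm{g}^2_{\Leb^{2s}(w\dd t)},\qquad 1\le s\le\infty .
\]
\end{proposition}
\begin{proof}
Fix $y\in(t_0,t_1)$. Let $g^+(y)$ and $g^-(y)$ be the averages of $g$ with respect to $w\dd t$ over $(y,t_1)$ and $(t_0,y)$, respectively. Since $F(t_0)=0$,
\begin{equation}\label{eq:twosided}
F(y)=\int_y^{t_1}(g^+(y)-t)\,w(t)\dd t=\int_{t_0}^y(t-g^-(y))\,w(t)\dd t .
\end{equation}
As $F(y)\ge0$, the numbers $a:=g^+(y)-y$ and $b:=y-g^-(y)$ are positive. We claim that
\begin{equation}\label{eq:pointwise}
\frac{F(y)}{w(y)}\le M_\beta\,(a+b)^2=M_\beta\,\big(g^+(y)-g^-(y)\big)^2 .
\end{equation}
The integrands in \eqref{eq:twosided} are negative for $t>y+a$ and for $t<y-b$, respectively. We discard these parts below.

If $\beta=0$, then $w\le w(y)$ on at least one side of $y$. The corresponding integral in \eqref{eq:twosided} gives $F(y)/w(y)\le\frac12\max\{a,b\}^2$, which implies \eqref{eq:pointwise}.

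If $\beta>0$, a supporting line of $w^{-1/\beta}$ at $y$ provides $k\in\R$ with
\[
w(t)\le w(y)\,\big(1+k(t-y)\big)^{-\beta}\qquad\text{whenever }1+k(t-y)>0 .
\]
Replacing $w(t)$ by $w(-t)$ and $g(t)$ by $-g(-t)$ preserves the hypotheses and exchanges $a$ and $b$, so we may assume $k\ge0$. For $k=0$ we get
\[
\frac{F(y)}{w(y)}\le\tfrac12\min\{a,b\}^2\le\tfrac18(a+b)^2 ,
\]
and $\frac18\le M_\beta$. For $k>0$ the first integral in \eqref{eq:twosided} gives
\[
\frac{F(y)}{w(y)}\le\int_0^a(a-u)(1+ku)^{-\beta}\dd u=k^{-2}G_\beta(1+ka).
\]
If $kb<1$, the second integral gives
\[
\frac{F(y)}{w(y)}\le\int_0^b(b-u)(1-ku)^{-\beta}\dd u=k^{-2}G_\beta(1-kb).
\]
For $kb\ge1$ the bound by $k^{-2}G_\beta(1-kb)=+\infty$ is trivial. Now \eqref{eq:pointwise} follows from Lemma~\ref{lem:well} with $x_+=1+ka$ and $x_-=1-kb$.

Finally, use the variable $m=\int_{t_0}^yw\big/\int_{t_0}^{t_1}w$. It turns $w\dd t$ into a multiple of the Lebesgue measure on $(0,1)$, and $g^+-g^-$ into $Ag$. The assertion follows from \eqref{eq:pointwise} and Lemma~\ref{lem:hardy} with $q=2s$.
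\end{proof}

\subsection{Projection onto Lipschitz Functions}\label{sec:projection}

Let $K\subset\Omega$ be a convex body and $L>0$. By the Arzel\`a--Ascoli theorem, the functions with $\lip(\varphi)\le L$ form a closed convex subset of $\Leb^2(K,\mu)$. Thus the problem
\begin{equation}\label{eq:projection}
\min\Big\{\int_K(g-\varphi)^2\dd\mu\,:\,\lip(\varphi)\le L\Big\}
\end{equation}
has a unique solution. This projection takes the place of the Gaussian convolution from Section~\ref{sec:known}. We write $p'$ for the conjugate exponent of $p$.

\begin{proposition}[Residual of the projection]\label{prop:projection}
Let $\rho$ be of class $\gamma$ with $\beta=\gamma-n+1\ge0$. Let $g\in\Leb^\infty(K)$ and let $\varphi$ solve \eqref{eq:projection}. Then $\norm{\varphi}_\infty\le\norm{g}_\infty$. Moreover, for $1\le p<\infty$ and every $f$ which is $\mathrm{C}^1$ near $K$,
\begin{equation}\label{eq:residual}
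\int_Kf\,(g-\varphi)\dd\mu\le\frac{C_\beta}{4L}\,\norm{g}^2_{\Leb^{2p'}(K,\mu)}\norm{\nabla f}_{\Leb^p(K,\mu)} .
\end{equation}
\end{proposition}
\begin{proof}
Truncating $\varphi$ at $\pm\norm{g}_\infty$ increases neither its Lipschitz constant nor its distance from $g$. The first claim follows by uniqueness.

\emph{Step 1: Reductions.} Dividing $g$ by $L$, we may assume $L=1$. If $\beta>\frac32$, we replace $\gamma$ by $n+\frac12$. So we may assume $0\le\beta\le\frac32$ and $C_\beta=16M_\beta$. We also choose a Borel representative of $g$ with $\abs g\le\norm g_\infty$ everywhere.

It suffices to treat regular norms. Indeed, take regular norms with $\norm{\cdot}\le\norm{\cdot}_{(j)}\le(1+1/j)\norm{\cdot}$, and let $\varphi_j$ be the corresponding projections. They are uniformly bounded and equi-Lipschitz. Every uniform limit point is $1$-Lipschitz for $\norm{\cdot}$. It is at least as close to $g$ as $\varphi$ is, because $\varphi$ is a competitor for each $j$. Hence $\varphi_j\to\varphi$ uniformly. The dual norms of $\norm{\cdot}_{(j)}$ are at most $\norm{\cdot}_*$, so \eqref{eq:residual} passes to the limit.

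\emph{Step 2: The optimality condition.} Let $\sigma:=(g-\varphi)\mu$ on $K$. Minimality of $\varphi$ means that
\[
\int_K(u-\varphi)\dd\sigma\le0\qquad\text{whenever }\lip(u)\le1 .
\]
Taking $u=\varphi\pm1$ gives $\sigma(K)=0$. Thus $\varphi$ is a maximizer in Theorem~\ref{thm:KR} for the positive and negative parts $\sigma_\pm$ of $\sigma$. The measure $\Gamma$ from that theorem therefore satisfies
\[
\varphi(x)-\varphi(y)=\norm{x-y}\qquad\text{for $\Gamma$-a.e. }(x,y).
\]
Since $\sigma_+$ and $\sigma_-$ are mutually singular, $\Gamma$ gives no mass to the diagonal. Hence $\Gamma$-almost every pair consists of two distinct points of one transport ray of $\varphi$.

Apply Theorem~\ref{thm:needle} to $\varphi$. The measures $\sigma_\pm$ are absolutely continuous, so
\begin{equation}\label{eq:sameray}
x,y\in\mathcal T_0,\qquad\pi(x)=\pi(y),\qquad\varphi(x)>\varphi(y)\qquad\text{for $\Gamma$-a.e. }(x,y).
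\end{equation}
In particular, $\sigma$ is concentrated on $\mathcal T_0$.

\emph{Step 3: The sign of the flux.} Put $w_\alpha(t):=\rho(x_\alpha(t))h_\alpha(t)$ and
\[
F_\alpha(\tau):=\int_{J_\alpha\cap(\tau,\infty)}\big(g(x_\alpha(t))-t\big)\,w_\alpha(t)\dd t,\qquad\tau\in\R .
\]
For measurable $B\subset\calA$, let $E:=\{x\in\mathcal T_0:\pi(x)\in B,\ \varphi(x)>\tau\}$. By \eqref{eq:disint} and \eqref{eq:sameray},
\[
\int_BF_\alpha(\tau)\dd\frq(\alpha)=\sigma(E)=\int\big(1_E(x)-1_E(y)\big)\dd\Gamma(x,y)\ge0 ,
\]
with equality if $\tau<\min_K\varphi$. The set $B$ is arbitrary, and each $F_\alpha$ is continuous. Letting $\tau$ run through the rationals, we conclude that for almost every $\alpha$ the function $F_\alpha$ is non-negative and vanishes at both ends of $J_\alpha$.

\emph{Step 4: Convexity of the weights.} For $n=1$ the function $w_\alpha^{-1/\beta}$ is convex by assumption. For $n\ge2$ write $w_\alpha=Z^{n-1}U^{-\gamma}$, where $Z=h_\alpha^{1/(n-1)}$ is concave and $U=\rho^{-1/\gamma}\circ x_\alpha$ is convex. If $\beta=0$, then $w_\alpha=(Z/U)^{n-1}$ is quasi-concave. If $\beta>0$, then
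\[
w_\alpha^{-1/\beta}=U^{1+\lambda}Z^{-\lambda},\qquad\lambda:=\frac{n-1}{\beta}.
\]
The function $(U,Z)\mapsto Z\,(U/Z)^{1+\lambda}$ is convex on $(0,\infty)^2$, increasing in $U$, and decreasing in $Z$. Hence $w_\alpha^{-1/\beta}$ is convex. In all cases Proposition~\ref{prop:ray} applies to $F_\alpha$.

\emph{Step 5: Conclusion.} We use \eqref{eq:disint} and integrate by parts on each $J_\alpha$:
\[
\int_Kf\dd\sigma=\int_\calA\int_{J_\alpha}(f\circ x_\alpha)'\,F_\alpha\dd t\dd\frq(\alpha).
\]
We have $\abs{(f\circ x_\alpha)'}\le\norm{\nabla f}_*\circ x_\alpha$. By H\"older's inequality and Proposition~\ref{prop:ray} with $s=p'$, the inner integral is at most
\[
4M_\beta\,\big\|\norm{\nabla f}_*\circ x_\alpha\big\|_{\Leb^p(w_\alpha\dd t)}\,\norm{g\circ x_\alpha}^2_{\Leb^{2p'}(w_\alpha\dd t)} .
\]
H\"older's inequality in $\alpha$, together with \eqref{eq:disint}, gives \eqref{eq:residual}.
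\end{proof}

\begin{remark}[Dual form]
By the Hahn--Banach theorem, \eqref{eq:residual} with $p=1$ says that every bounded $g$ can be written as
\[
g=\varphi-\frac1\rho\dive(\rho V),\qquad\lip(\varphi)\le L,\qquad\norm{V}\le\frac{C_\beta\norm{g}_\infty^2}{4L}\quad\text{a.e. in }K .
\]
The equation is understood weakly, with zero normal flux on $\partial K$.
\end{remark}

We can now prove the inequality.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Let $r:=2p/(p+1)$, so that $r'=2p'$. Let $g$ be bounded with compact support in $\Omega$ and $\norm{g}_{r'}\le1$. Take convex bodies $K_j\subset\Omega$ which increase to $\Omega$ and contain the support of $g$. Fix $L>0$, and let $\varphi_j$ solve \eqref{eq:projection} on $K_j$. Extend $\varphi_j$ to $\Omega$ in such a way that $\lip(\varphi_j)\le L$ and $\abs{\varphi_j}\le\norm g_\infty$.

The mollifications $f_\eps$ of $f$ converge to $f$ in $\Leb^1(K_j)$. Since $\rho$ is continuous and $K_j$ is compact, they satisfy $\limsup_{\eps\to0}\norm{\nabla f_\eps}_{\Leb^p(K_j,\mu)}\le\norm{\nabla f}_p$. Applying \eqref{eq:residual} to $f_\eps$ and letting $\eps\to0$, we get
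\begin{align*}
\int_\Omega fg\dd\mu
&=\int_\Omega f\varphi_j\dd\mu-\int_{\Omega\setminus K_j}f\varphi_j\dd\mu+\int_{K_j}f\,(g-\varphi_j)\dd\mu\\
&\le L\norm{f}_\kr+\norm{g}_\infty\int_{\Omega\setminus K_j}\abs f\dd\mu+\frac{C_\beta}{4L}\norm{\nabla f}_p .
\end{align*}
The middle term tends to zero as $j\to\infty$. Taking the supremum over $g$ yields
\[
\norm{f}_r\le L\norm{f}_\kr+\frac{C_\beta}{4L}\norm{\nabla f}_p ,
\]
and the infimum over $L>0$ gives \eqref{eq:main}.
\end{proof}

\section{Role of Convexity}\label{sec:convexity}

We have seen that convexity of $\rho^{-1/\gamma}$ is sufficient for the inequality. In this section we show that neither the constants nor the hypothesis can be improved. Two kinds of test functions are used: rapid oscillations, which do not see the density, and single jumps in thin cones, which do.

Throughout, $e$ denotes a vector with $\norm e=1$, and $\ell$ is a linear form with $\ell(e)=\norm{\ell}_*=1$. Such a form exists for every $e$ by the Hahn--Banach theorem.

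\begin{proposition}[Rapid oscillations]\label{prop:oscillation}
If $\rho$ is positive and locally Lipschitz and \eqref{eq:HLL} holds, then $C\ge2$.
\end{proposition}
\begin{proof}
Let $S$ be the $2$-periodic function with $S(t)=\frac12-\abs t$ for $\abs t\le1$. The mean of $\abs S$ is $\frac14$, we have $\abs{S'}=1$ almost everywhere, and $S'$ has a jump of size $2$ at each integer. Take $0\le\chi\in \mathrm{C}_c^\infty(\Omega)$ with $\int\chi\dd x=1$, and put
\[
u_\eps:=\eps\,\chi\,S(\ell/\eps),\qquad
f_\eps:=\frac{\partial_eu_\eps}{\rho}=\frac{\chi\,S'(\ell/\eps)+\eps\,S(\ell/\eps)\,\partial_e\chi}{\rho}.
\]
Then $\norm{f_\eps}_1\to1$. Integration by parts gives
\[
\norm{f_\eps}_\kr\le\int\abs{u_\eps}\dd x=\eps\big(\tfrac14+o(1)\big).
\]
Away from the hyperplanes $\{\ell\in\eps\mathbb Z\}$ the gradient of $f_\eps$ is bounded uniformly in $\eps$. Across them, $f_\eps$ jumps by $2\chi/\rho$. The sum of the jump contributions is $2/\eps$ times a Riemann sum for $\int\chi\dd x$, so $\norm{\nabla f_\eps}_1=(2+o(1))/\eps$. In the limit, \eqref{eq:HLL} gives $1\le C/2$.
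\end{proof}

The next lemma is a converse to the pointwise bound \eqref{eq:pointwise}.

\begin{lemma}[Thin cones]\label{lem:cones}
Let $\rho$ be continuous and positive, and assume that \eqref{eq:HLL} holds with constant $C$ on every open convex subset of $\Omega$. Let $x(t)=x_0+te$, $t\in[t_0,t_1]$, be a segment in $\Omega$. Let $Z$ be affine and positive on $[t_0,t_1]$, and put $w(t):=\rho(x(t))Z(t)^{n-1}$. If $a_-\le t_0<y<t_1\le a_+$, then
\begin{equation}\label{eq:necessary}
\min\Big\{\int_y^{t_1}(a_+-t)\,w\dd t,\ \int_{t_0}^y(t-a_-)\,w\dd t\Big\}\le\frac{C}{16}\,(a_+-a_-)^2\,w(y).
\end{equation}
\end{lemma}
\begin{proof}
Let $m_+$ and $m_-$ be the masses of $w\dd t$ on $(y,t_1)$ and $(t_0,y)$. Let $\tau_+$ and $\tau_-$ be the corresponding barycenters, and put $d:=\tau_+-\tau_-$. We first show that
\begin{equation}\label{eq:step}
4\le C\,\Big(\frac1{m_+}+\frac1{m_-}\Big)\,w(y)\,d .
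\end{equation}
For small $\delta>0$, the set
\[
\Omega_\delta:=\{x(t)+\delta Z(t)z\,:\,t_0<t<t_1,\ z\in\ker\ell,\ \norm z<1\}
\]
is an open convex subset of $\Omega$. On it we have $t=\ell(x-x_0)$. The image of $\mu|_{\Omega_\delta}$ under $t$ is $c\,\delta^{n-1}w_\delta(t)\dd t$, where $c>0$ does not depend on $\delta$ and $w_\delta\to w$ uniformly. Multiplying $\mu$ by a constant does not affect \eqref{eq:HLL}, so we drop the factor $c\,\delta^{n-1}$. Define $m_\pm^\delta$ and $\tau_\pm^\delta$ using $w_\delta$.

Let $f=1/m_+^\delta$ where $t>y$, and $f=-1/m_-^\delta$ where $t<y$. Since $\norm\ell_*=1$,
\[
\norm{f}_1=2,\qquad\norm{\nabla f}_1=\Big(\frac1{m_+^\delta}+\frac1{m_-^\delta}\Big)w_\delta(y).
\]
A $1$-Lipschitz function $u$ on $\Omega_\delta$ differs from $u(x(t))$ by $O(\delta)$, uniformly in $u$. It also satisfies $u(x(t))-u(x(t'))\le t-t'$ for $t'<y<t$. Hence $\norm f_\kr\le\tau_+^\delta-\tau_-^\delta+O(\delta)$. Letting $\delta\to0$ in \eqref{eq:HLL} proves \eqref{eq:step}.

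The two integrals in \eqref{eq:necessary} equal $m_+(a_+-\tau_+)$ and $m_-(\tau_--a_-)$. If $P$ denotes their minimum, then
\[
P\,\Big(\frac1{m_+}+\frac1{m_-}\Big)\,d\le(a_+-a_--d)\,d\le\frac{(a_+-a_-)^2}{4}.
\]
Together with \eqref{eq:step} this gives \eqref{eq:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii) and (iii)]
Densities of class $\gamma$ are locally Lipschitz, so (ii) follows from Proposition~\ref{prop:oscillation}. In view of (i) and (ii), it remains to show that a constant $C$ which works for all densities of class $\gamma$ satisfies $C\ge16M_\beta$.

Fix $T>1$ and $\eta>0$. For $0<\delta<1$, the density $\rho=\max\{\ell,\delta\}^{-\gamma}$ on $\R^n$ is of class $\gamma$, and so are its restrictions to convex sets. We apply Lemma~\ref{lem:cones} with
\[
x(t)=te,\quad[t_0,t_1]=[-\eta/2,T],\quad Z(t)=t+\eta,\quad y=1,\quad a_-=-\eta,\quad a_+=T .
\]
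The first integral in \eqref{eq:necessary} and the value $w(1)$ do not depend on $\delta$. The second integral is at least $\delta^{-\gamma}\int_{-\eta/2}^0(t+\eta)^n\dd t$, which tends to infinity as $\delta\to0$. Therefore
\[
\int_1^T(T-t)(t+\eta)^{n-1}t^{-\gamma}\dd t\le\frac C{16}\,(T+\eta)^2(1+\eta)^{n-1}.
\]
Letting $\eta\to0$ gives $G_\beta(T)\le CT^2/16$. Since $T>1$ was arbitrary, $C\ge16M_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Sufficiency is contained in Theorem~\ref{thm:main}. For necessity, assume that \eqref{eq:HLL} holds with $C=2$ on all open convex subsets, but that $U:=\rho^{-1/(n+1/2)}$ is not convex.

Then there is a segment $x(t)=x_0+te$, $t\in[s_0,s_1]$, on which $u(t):=U(x(t))$ exceeds its affine interpolant $I(t)$ somewhere. For small $\eta>0$, the function
\[
u(t)-I(t)+\eta(t-s_0)(t-s_1)
\]
vanishes at the endpoints and has a positive maximum. Shift the parameter so that the maximum is attained at $t=0$, and reverse $e$ if necessary. Then, for some $k\ge0$,
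\[
u(t)\le u(0)(1+kt)-\eta t^2\qquad\text{for $t$ near }0.
\]
Choose $Z(t)=1+kt$. The weight $w=u^{-(n+1/2)}Z^{n-1}$ of Lemma~\ref{lem:cones} satisfies
\begin{equation}\label{eq:strict}
w(t)>w(0)\,(1+kt)^{-3/2}\qquad\text{for small }t\ne0 .
\end{equation}

If $k=0$, take $a=b>0$ small. If $k>0$, take $m>0$ small and define $a,b$ by $1+ka=(1+m)^2$ and $1-kb=(1-m)^2$, so that $a+b=4m/k$. In both cases, using \eqref{eq:G32} when $k>0$,
\[
\int_0^a(a-t)(1+kt)^{-3/2}\dd t=\int_{-b}^0(t+b)(1+kt)^{-3/2}\dd t=\frac{(a+b)^2}{8}.
\]
Now apply Lemma~\ref{lem:cones} with $a_-=t_0=-b$, $y=0$, and $a_+=t_1=a$. By \eqref{eq:strict}, both integrals in \eqref{eq:necessary} are strictly larger than $\frac18(a+b)^2w(0)$. This contradicts \eqref{eq:necessary} with $C=2$.
\end{proof}

\section{Summary and Outlook}\label{sec:outlook}

We have shown that the constant $2$ in \eqref{eq:HLL1d} remains optimal in all dimensions, for all norms, and for all densities of class $n+\frac12$. For the larger classes we have found the exact constant. The proof rests on projecting a dual variable onto the Lipschitz functions. Along each transport ray of the projection, the flux can be computed from either end, and the better of the two resulting estimates gives the sharp bound.

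Two questions are left open here.

First, we do not know the best constant in \eqref{eq:main} for $1<p<\infty$. At the endpoint $p=\infty$ it is at most $1$, as one sees by testing $\norm f_\kr$ with truncations of $f$. So $2$ is unlikely to be optimal for $p>1$. It would be interesting to know whether, for log-concave densities, the best constant always agrees with the one for the Lebesgue measure on the line.

Second, we have given examples of equality but no classification. For the Euclidean norm and log-concave densities, we expect that equality forces the domain to be a prism and $f$ to be a square wave along its axis. At the threshold $\gamma=n+\frac12$ the list of extremals is longer, as the example after Theorem~\ref{thm:char} shows.

\end{document}
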